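\documentclass[10pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering,letterpaper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
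\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Uniform Stability of Planar and Curved Waves\\
Travelling through Lattices in Arbitrary Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of lattice differential equations on $\Z^N$, $N\ge2$, with finite-range
coupling and no comparison principle. For a spectrally stable planar wave that moves in any
direction, rational or not, we prove that every interface of small slope keeps a small slope
forever, even if it is unbounded. The corresponding solutions depend Lipschitz continuously
on their initial data in $\ell^\infty$, uniformly in time. Bounded and localized perturbations
of the planar wave relax at diffusive rates. We verify the spectral hypotheses for every moving
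front of the Nagumo equation, and show by an example that the Melnikov condition among
them cannot be omitted.
\end{abstract}

\section{Introduction}\label{sec:int}

When two stable states compete in a spatially discrete medium, the winner typically advances
behind a travelling front. The standard example is the Nagumo lattice differential equation (LDE)
\begin{equation}\label{eq:nagumo}
\dot u_x=\sum_{\abs{k}=1}(u_{x+k}-u_x)+g_{\rm cub}(u_x),\qquad x\in\Z^N,
\end{equation}
in which $g_{\rm cub}$ is a cubic with stable zeroes $u_-<u_+$. A planar front is a solution
\begin{equation}\label{eq:wave}
u_x(t)=\Phi(\sigma\cdot x+ct),\qquad \Phi(\pm\infty)=u_\pm .
\end{equation}
This paper concerns solutions that resemble \eqref{eq:wave} only locally. Their interface may
wander arbitrarily far from every hyperplane, provided that its slope relative to the planar
front is small. We show that spectral stability of the planar wave makes all these solutions
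stable. The direction $\sigma$ is arbitrary, and \eqref{eq:nagumo} can be replaced by any
system with finite-range coupling.

\subsection*{Existence of Planar Fronts}

The profile $\Phi$ solves a functional differential equation of mixed type whose shifts depend
on $\sigma$. Mallet-Paret developed the Fredholm theory for such equations \cite{MPA} and
constructed a monotone front for \eqref{eq:nagumo} in every direction \cite{MPB}. Its speed
depends on the direction and may vanish. We take the existence of a wave with $c\ne0$ as a
hypothesis.

\subsection*{Stability of Planar Fronts}

\paragraph{Localized Perturbations}
Kapitula \cite{KAP} proved that spectrally stable fronts of reaction-diffusion PDEs attract small
localized perturbations. Hoffman, Hupkes and Van Vleck \cite{HHV} obtained the lattice
counterpart, which is our starting point. Their main theorem covers nearest-neighbour systems
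on $\Z^2$, rational directions, and perturbations that are summable along the front. It assumes
that a Melnikov integral, the transverse diffusion coefficient, does not vanish. For
\eqref{eq:nagumo} they proved this near the axes and diagonals and checked it numerically
elsewhere. Irrational directions are raised as a problem in \cite[\S7]{HHV}. In \cite{HHV2} the
same authors used comparison principles to admit large localized perturbations for scalar
equations, again in rational directions and under the Melnikov condition.

\paragraph{Nonlocalized Perturbations}
Juki\'c and Hupkes \cite{JH1,JH2} described the evolution of front-like data for the scalar
equation \eqref{eq:nagumo} on $\Z^2$ in rational directions, following the PDE work of Matano
and Nara \cite{MN}. These proofs use sub- and super-solutions. Without comparison principles,
the closest result that we know is due to de Rijk and van Winden \cite{RW}. They prove that
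planar fronts of reaction-diffusion systems on $\R^N$ are stable under small bounded
perturbations. The interface then flattens at the rate $t^{-1/2}$, and rotational symmetry
allows the critical nonlinearity to be removed by a Cole--Hopf transform.

\paragraph{Present Results}
Under the spectral hypotheses of \cite{HHV}, written for general $\sigma$ and $N$, we prove the
following.
\begin{itemize}
\item Interfaces of small slope keep a small slope. Any two such solutions satisfy
\[
\norm{u(t)-\tilde u(t)}_\infty\le C\norm{u(0)-\tilde u(0)}_\infty,\qquad t\ge0
\]
(Theorem~\ref{thm:main}). This applies to the planar wave, and also to any travelling corner of
small slope; such corners were constructed by Hupkes and Morelli \cite{HM}.
\item Bounded and localized perturbations of the planar wave relax at the rates of the heat
equation (Theorem~\ref{thm:decay}).
\item All the hypotheses hold for every moving front of \eqref{eq:nagumo}
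(Theorem~\ref{thm:nagumo}).
\item For general LDEs the Melnikov condition cannot be dropped, even for finitely supported
perturbations that are small in $\ell^1$ (Theorem~\ref{thm:counter}).
\end{itemize}

\paragraph{Irrational Directions}
The analysis in \cite{HHV} attaches a time-dependent phase to each value of a transverse
lattice coordinate. In irrational directions this coordinate takes a dense set of values. We
instead attach to each site a single number $\theta_x$, which records when the wave arrives there.
The resulting problem is invariant under all lattice translations, so its frequencies lie on a
compact torus and the arithmetic of $\sigma$ plays no role. A reduction of Lyapunov--Schmidt
type leads to a scalar equation for $\theta$ on $\Z^N$.

\paragraph{Curved Interfaces}
Away from the initial time, the slope $Z=\nabla\theta$ satisfies a relation of the form
\begin{equation}\label{eq:int:slope}
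\sum_k a(Z_x,k)(Z_{x+k}-Z_x)=O(\abs{\nabla Z}^2).
\end{equation}
For positive weights $a$ one could apply the maximum principle to $\abs Z^2$. Our weights have
no sign, and the errors need not decay in time because corners can persist. Moreover, the
dependence of the speed on the direction is arbitrary, so neither convexity nor a Cole--Hopf
transform is available.

We therefore test \eqref{eq:int:slope} against the density of a diffusion process that has the
same first two moments as $a$. This is a variant of the adjoint method of Evans \cite{EV}, and it
shows that $\abs{\nabla Z}^2$ has a finite total integral along the process. The defect between the
lattice operator and the diffusion is of third order. We move two of its derivatives onto the
density, where they are controlled by the dissipation of Fisher information. The key point is
that this dissipation is itself bounded by the integral of $\abs{\nabla Z}^2$.

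\subsection*{Overview}

The hypotheses and theorems are stated in \S\ref{sec:mr}. We derive the equation for the phase
in \S\ref{sec:cds} and collect linear estimates in \S\ref{sec:green}. The substitute for the
maximum principle is established in \S\ref{sec:max} and applied in \S\ref{sec:nl}. We treat the
Nagumo equation in \S\ref{sec:nag} and the counterexample in \S\ref{sec:deg}, and close with
some remarks in \S\ref{sec:dis}.

\section{Main Results}\label{sec:mr}

Fix $N\ge2$ and a finite set $S\subset\Z^N$. We consider the LDE
\begin{equation}\label{eq:lde}
\dot u_x=f\big((u_{x+k})_{k\in S}\big),\qquad u_x\in\R^d,\quad x\in\Z^N,
\end{equation}
which we abbreviate as $\dot u=\mathcal F(u)$.
\begin{itemize}
\item[(Hf)] The map $f:(\R^d)^S\to\R^d$ is $C^2$-smooth.
\item[(H$\Phi$)] There are $\sigma\in\R^N\setminus\{0\}$, $c\ne0$ and a nonconstant
$\Phi\in C^1(\R;\R^d)$ with finite limits $u_\pm$ for which \eqref{eq:wave} solves \eqref{eq:lde}.
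\end{itemize}
Pulses, for which $u_-=u_+$, are allowed. We write $\phi=\Phi'$ and
$A_k(\xi)=D_kf\big((\Phi(\xi+\sigma\cdot l))_{l\in S}\big)$, and denote the limits of $A_k$ at
$\pm\infty$ by $A_k^\pm$. Perturbations of the form $e^{\lambda t+i\kappa\cdot x}p(\sigma\cdot x+ct)$
lead to the operators
\begin{equation}
\cL_\kappa:W^{1,\infty}(\R;\C^d)\to L^\infty(\R;\C^d),\qquad
\cL_\kappa p=-cp'+\sum_{k\in S}e^{i\kappa\cdot k}A_k\,p(\cdot+\sigma\cdot k).
\end{equation}
These are $2\pi\Z^N$-periodic in $\kappa\in\R^N$ and satisfy
\begin{equation}\label{eq:conj}
\cL_{\kappa+\nu\sigma}=e^{-i\nu\xi}(\cL_\kappa+ic\nu)e^{i\nu\xi},\qquad\nu\in\R.
\end{equation}
The imaginary part of $\lambda$ can thus be absorbed into $\kappa$, and it is enough to
consider real $\lambda$.
\begin{itemize}
\item[(HS)$_{\rm ess}$] For all $\nu\in\R$ we have
$\det\big[-ic\nu I+\sum_kA_k^\pm e^{i\nu\sigma\cdot k}\big]\ne0$.
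\item[(HS1)] For $\kappa\in\R^N$ and $\lambda\ge0$ the operator $\cL_\kappa-\lambda$ is
invertible, unless $\lambda=0$ and $\kappa\in2\pi\Z^N$.
\item[(HS2)] The kernel of $\cL_0$ is spanned by $\phi$, and $\phi$ is not in the range of $\cL_0$.
\end{itemize}
We recall from \cite[Thm.~A and \S5]{MPA} that an operator of this type is Fredholm, with an
exponentially decaying kernel, if its limiting characteristic functions have no imaginary roots.
Hence $\phi$ and $\phi'$ decay exponentially and $\cL_0$ is Fredholm, with index zero by (HS1).
The simple eigenvalue $0$ extends to an analytic branch of eigenvalues of $\cL_\kappa$,
\begin{equation}\label{eq:branch}
\lambda_\kappa=ic_g\cdot\kappa-\kappa\cdot D\kappa+O(\abs\kappa^3).
\end{equation}
The vector $c_g$ and the symmetric matrix $D$ are real because
$\overline{\lambda_\kappa}=\lambda_{-\kappa}$, while \eqref{eq:conj} gives $c_g\cdot\sigma=c$ and
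$D\sigma=0$. Our last hypothesis is the Melnikov condition.
\begin{itemize}
\item[(HS3)] We have $\kappa\cdot D\kappa>0$ for all nonzero $\kappa\perp\sigma$.
\end{itemize}
For $N=2$ and coprime integers $\sigma_1,\sigma_2$, the operators in \cite{HHV} are those with
$\kappa=\omega(\sigma_2,-\sigma_1)$. By \eqref{eq:conj}, our hypotheses follow from the ones
made there.\footnote{Only the frequencies $\abs\omega\le\pi/\abs\sigma^2$ are needed. For
oblique directions the invertibility condition in \cite{HHV} should be read with this restriction,
since \eqref{eq:conj} produces imaginary eigenvalues at $\omega=2\pi/\abs\sigma^2$.}

For a function $Y$ on $\Z^N$ we write $\nabla_jY_x=Y_{x+e_j}-Y_x$. We call a state $u^0$
\emph{$\eps$-flat} if there is $\theta^0:\Z^N\to\R$ with
\begin{equation}\label{eq:flat}
\norm{\nabla\theta^0}_\infty\le\eps,\qquad
\sup_x\abs{u^0_x-\Phi(\sigma\cdot x+\theta^0_x)}\le\eps .
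\end{equation}
No bound is imposed on $\theta^0$ itself.

\begin{thm}\label{thm:main}
Suppose that (Hf), (H$\Phi$), (HS)$_{\rm ess}$ and (HS1)--(HS3) hold. Then there exist
$\delta>0$ and $C>0$ with the following properties.
\begin{itemize}
\item[(i)] If $u(0)$ is $\eps$-flat with $0<\eps\le\delta$, then the solution $u$ to
\eqref{eq:lde} exists for all $t\ge0$, and there is $\theta:\Z^N\to\R$ such that
\[
\norm{\nabla\theta}_\infty+\sup_{t\ge0}\,\sup_x\abs{u_x(t)-\Phi(\sigma\cdot x+ct+\theta_x)}
\le C\eps .
\]
\item[(ii)] Any two solutions with $\delta$-flat initial conditions satisfy
\[
\sup_{t\ge0}\norm{u(t)-\tilde u(t)}_\infty\le C\norm{u(0)-\tilde u(0)}_\infty .
\]
\end{itemize}
\end{thm}

To state the decay rates, we introduce the slab of sites that the planar wave reaches during the
time interval $[m,m+1)$, together with the associated norms and exponents
\[
\Sigma_m=\{x:m\le-c^{-1}\sigma\cdot x<m+1\},\quad
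\norm v_{p,q}=\big\lVert(\norm v_{\ell^q(\Sigma_m)})_{m\in\Z}\big\rVert_{\ell^p},\quad
\beta_q=\tfrac{N-1}2\big(1-\tfrac1q\big).
\]

\begin{thm}\label{thm:decay}
In the setting of Theorem~\ref{thm:main} there exist $\delta>0$, $C>0$ and an exponentially
decaying function $\chi:\R\to(\R^d)^N$ such that the following holds. If
$u_x(0)=\Phi(\sigma\cdot x)+v^0_x$ with $\norm{v^0}_\infty\le\delta$, then there is
$\theta:\Z^N\to\R$ for which the functions $v$ and $w$ defined by
\[
u_x(t)=\Phi(\xi)+v_x(t)=\Phi(\xi)+\chi(\xi)\cdot\nabla\theta_x+w_x(t),\qquad
\xi=\sigma\cdot x+ct+\theta_x,
\]
satisfy the estimates below for all $t\ge0$ and $m\in\Z$.
\begin{itemize}
\item[(i)] With $\eps=\norm{v^0}_\infty$ we have
\[
\norm\theta_\infty\le C\eps,\qquad
\norm{\nabla\theta}_{\ell^\infty(\Sigma_m)}\le C\eps(1+\abs m)^{-1/2},\qquad
\norm{v(t)}_\infty\le C\eps(1+t)^{-1/2}.
\]
\item[(ii)] If $\eps=\norm{v^0}_{p,1}\le\delta$ for some $1\le p\le\infty$, then for all
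$1\le q\le\infty$ and $j\in\{0,1,2\}$ we have
\begin{align*}
\norm{\nabla^j\theta}_{\ell^q(\Sigma_m)}&\le C\eps(1+\abs m)^{-\beta_q-j/2},&
\norm{u(t)-\Phi(\sigma\cdot x+ct)}_{p,q}&\le C\eps(1+t)^{-\beta_q},\\
\norm{v(t)}_{p,q}&\le C\eps(1+t)^{-\beta_q-1/2},&
\norm{w(t)}_{p,q}&\le C\eps(1+t)^{-\beta_q-1}.
\end{align*}
\end{itemize}
\end{thm}

For $N=2$ and rational $\sigma$, item (ii) admits the same initial conditions as the main theorem
of \cite{HHV}, although the phase is normalized differently. Our remainder $w$ decays like
$t^{-5/4}$ for $q=2$ and $t^{-3/2}$ for $q=\infty$. The corresponding rates in \cite{HHV} are
$t^{-\alpha}$ with $\alpha<5/4$, and $t^{-5/4}$.

The last two results concern the hypotheses.

\begin{thm}\label{thm:nagumo}
Let $N\ge2$ and $\sigma\in\R^N\setminus\{0\}$. If the monotone front of \eqref{eq:nagumo} in the
direction $\sigma$ has $c\ne0$, then it satisfies all the hypotheses of Theorem~\ref{thm:main}.
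\end{thm}

\begin{thm}\label{thm:counter}
For $n\in\{2,3\}$ there is a scalar LDE \eqref{eq:lde} on $\Z^2$, with smooth $f$ and a front
that has $\sigma=(1,0)$, for which all hypotheses except (HS3) hold and
$\lambda_{(0,\omega)}=-(2\sin\frac\omega2)^{2n}$, but which is unstable in the following sense.
There are $\eps_*>0$ and finitely supported perturbations of the front, arbitrarily small in
$\ell^\infty$ if $n=2$ and in $\ell^1$ if $n=3$, whose solutions fail to be $\eps_*$-flat at
some positive time.
\end{thm}

\section{Coordinate System}\label{sec:cds}

In \S\ref{sec:cds}--\S\ref{sec:nl} we assume the hypotheses of Theorem~\ref{thm:main}. After
replacing $\sigma$ by $\sigma/c$ and $\Phi(\xi)$ by $\Phi(c\xi)$, we may take $c=1$. The
letters $C$ and $\eta$ denote positive constants that may increase, respectively decrease, from
line to line.

Given a phase $\theta:\Z^N\to\R$, we introduce the arrival times and the local profiles
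\[
T_x=-\sigma\cdot x-\theta_x,\qquad U_x(s)=u_x(s+T_x).
\]
Fix $\zeta\in C_c^\infty((-s_0,s_0);\R^d)$ so that the functional $Qp=\int\zeta\cdot p$ has
$Q\phi=1$. For a constant $\mu>0$ to be chosen below, we put
\begin{equation}
\cG(U,\theta)_x(s)=U_x'(s)-f\big((U_{x+k}(s+\sigma\cdot k+\theta_{x+k}-\theta_x))_{k\in S}\big)
+\mu\phi(s)\,Q(U_x-\Phi).
\end{equation}
If $r=\dot u-\mathcal F(u)$ denotes the residual of $u$, then
\begin{equation}\label{eq:Gres}
\cG(U,\theta)_x(s)=r_x(s+T_x)+\mu\phi(s)\,Q(U_x-\Phi).
\end{equation}
The last term vanishes under the phase condition
\begin{equation}\label{eq:phase}
Q(U_x-\Phi)=0,\qquad x\in\Z^N.
\end{equation}
Its purpose is to make the linearization invertible.

\subsection{The linear problem}

\begin{lem}\label{lem:symbol}
For small $\mu>0$ the operator $\cM_\kappa=\mu\phi Q-\cL_\kappa$ is invertible for all
$\kappa\in\R^N$. The function $\widehat K(\kappa)=\mu Q\cM_\kappa^{-1}\phi$ satisfies
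\[
\widehat K(\kappa)=1+ib\cdot\kappa+O(\abs\kappa^2),\qquad
\abs{\widehat K(\kappa)}\le e^{-\eta\abs\kappa^2}\quad\text{on }[-\pi,\pi]^N,
\]
where $b\in\R^N$ and $b\cdot\sigma>0$.
\end{lem}

\begin{proof}
Each $\cM_\kappa$ is Fredholm with index zero. If $\cM_0p=0$, then (HS2) gives first $Qp=0$ and
then $p=0$. Since $\cM_0\phi=\mu\phi$, we have $\widehat K(0)=1$. For
$\kappa\in[-\pi,\pi]^N\setminus\{0\}$ put $m(\kappa)=-Q\cL_\kappa^{-1}\phi$. Then $\cM_\kappa$
is invertible precisely when $1+\mu m\ne0$, and in this case $\widehat K=\mu m/(1+\mu m)$.

Near $\kappa=0$, the inverse $\cL_\kappa^{-1}$ is $\lambda_\kappa^{-1}$ times the spectral
projection plus an analytic term. Hence
$\Lambda:=1/m=-\lambda_\kappa(1+ib'\cdot\kappa+O(\abs\kappa^2))$, where $b'$ is real because
$\overline{m(\kappa)}=m(-\kappa)$. This gives
\[
\Re\Lambda+R\abs\Lambda^2=\kappa\cdot D\kappa+(c_g\cdot\kappa)(b'\cdot\kappa)
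+R(c_g\cdot\kappa)^2+O(\abs\kappa^3).
\]
By (HS3) and $c_g\cdot\sigma=1$, the form $D$ is positive definite on $c_g^\perp$. We can thus fix
$R$ so that the right-hand side is at least $\eta\abs\kappa^2$ in a neighbourhood of zero. If
$2\mu R\le1$, then $\abs{\mu+\Lambda}^2\ge\mu^2+2\mu\eta\abs\kappa^2$ there. As
$\widehat K=\mu/(\mu+\Lambda)$, the claims hold in this neighbourhood, with $b=c_g/\mu$. Outside
it $m$ is bounded, and we choose $\mu$ so that $\abs{\mu m}\le\frac14$.
\end{proof}

We fix such a $\mu$ and write $\widehat K(\kappa)=\sum_kK(k)e^{i\kappa\cdot k}$. The
coefficients $K(k)$ are real and decay exponentially, but they need not be positive.

Let $X=L^\infty(\Z^N\times\R)$ and $X^1=\{V\in X:V'\in X\}$. We measure functions locally by
the envelopes
\[
[h]_\eta(x,s)=\operatorname*{ess\,sup}_{x',s'}e^{-\eta(\abs{x-x'}+\abs{s-s'})}\abs{h_{x'}(s')},
\qquad[V]'_\eta=\big[\abs V+\abs{V'}\big]_\eta .
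\]
The same notation is used for functions that do not depend on $s$. Notice that
$[[h]_\eta]_\eta=[h]_\eta$ and $[h_1h_2]_{2\eta}\le[h_1]_\eta[h_2]_\eta$.

Take a small $z\in\R^N$ and a profile $P\in W^{2,\infty}$ close to $\Phi$. The linearization of
$\cG$ at the pair $(U_x,\theta_x)=(P,z\cdot x)$ is $(V,Y)\mapsto\bM V-\bB Y$, where
\begin{equation}\label{eq:MB}
\begin{split}
(\bM V)_x&=V_x'-\sum_{k\in S}A_k^P\,V_{x+k}(\cdot+s_k)+\mu\phi\,QV_x,\\
(\bB Y)_x&=\sum_{k\in S}A_k^P\,P'(\cdot+s_k)(Y_{x+k}-Y_x),
\end{split}
\end{equation}
with $s_k=(\sigma+z)\cdot k$ and $A_k^P=D_kf\big((P(\cdot+s_l))_{l\in S}\big)$. We write $\bM_0$ and
$\bB_0$ in the case $(P,z)=(\Phi,0)$.

\begin{lem}\label{lem:inverse}
The operator $\bM_0:X^1\to X$ is invertible. There is $\eta_0>0$ such that
$[V]'_\eta\le C[\bM_0V]_\eta$ for all $V\in X^1$ and $0\le\eta\le\eta_0$.
\end{lem}

\begin{proof}
The symbol of $\bM_0$ in the variable $x$ is $\cM_\kappa$. Its inverse is periodic and analytic
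near $\R^N$, so its Fourier coefficients $R_k:L^\infty\to W^{1,\infty}$ decay exponentially. The
inverse of $\bM_0$ is $h\mapsto(\sum_kR_kh_{x+k})_x$.

Let $\omega=e^{-\eta(\abs{x-x_0}+\abs{s-s_1})}$. Since $S$ is finite, $\zeta$ has compact
support and $\phi$ decays exponentially, we have
$\norm{\bM_0(\omega V)-\omega\bM_0V}_X\le C\eta\norm{\omega V}_X$. For small $\eta$ this
gives $\norm{\omega V}_{X^1}\le C\norm{\omega\bM_0V}_X$, which is the estimate at $(x_0,s_1)$.
\end{proof}

We decrease $\eta_0$ so that $\abs{\phi(s)}+\abs{\phi'(s)}\le Ce^{-\eta_0\abs s}$.

\subsection{Equations for $U$ and $\theta$}

Call a pair $(U,\theta)$ \emph{small} if $\norm{U-\Phi}_{X^1}+\norm{\nabla\theta}_\infty$ is below
a sufficiently small fixed constant. For two small pairs, write $V=\tilde U-U$ and
$Y=\tilde\theta-\theta$. We then have
\begin{equation}\label{eq:taylor}
\begin{split}
&\cG(\tilde U,\tilde\theta)-\cG(U,\theta)=\bM V-\bB Y+\cR,\\
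&\abs\cR\le C\big([V]'_\eta+[\nabla Y]_\eta\big)
\big([U-P]'_\eta+[\tilde U-P]'_\eta+[\nabla\theta-z]_\eta+[\nabla\tilde\theta-z]_\eta\big).
\end{split}
\end{equation}
To see this, let $\varsigma=\sigma\cdot k+\theta_{x+k}-\theta_x$ and define $\tilde\varsigma$
likewise. The $k$-th arguments of $f$ differ by
\[
V_{x+k}(s+\tilde\varsigma)+\int_\varsigma^{\tilde\varsigma}U'_{x+k}(s+s')\,ds'.
\]
Replacing this by $V_{x+k}(s+s_k)+P'(s+s_k)(Y_{x+k}-Y_x)$ causes an error of the stated size,
because $P''$ is bounded. So does freezing the Lipschitz function $Df$ at $(P(s+s_l))_l$.

\begin{lem}\label{lem:first}
For small pairs and $0\le\eta\le\eta_0$ we have
\begin{align}
[\tilde U-U]'_\eta&\le C[\cG(\tilde U,\tilde\theta)-\cG(U,\theta)]_\eta
+C[\nabla\tilde\theta-\nabla\theta]_\eta,\label{eq:first}\\
[U-\Phi]'_\eta&\le C[\cG(U,\theta)]_\eta+Ce^{-\eta\abs s}[\nabla\theta]_\eta.\label{eq:firstloc}
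\end{align}
In addition, there is an exponentially decaying $\chi:\R\to(\R^d)^N$ such that for small $\eta>0$
\begin{equation}\label{eq:corrector}
\abs{U-\Phi-\chi\cdot\nabla\theta}\le C[\cG(U,\theta)]_\eta
+Ce^{-\eta\abs s}\big([\nabla^2\theta]_\eta+[\nabla\theta]_\eta^2\big).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq:first}, use \eqref{eq:taylor} with $(P,z)=(\Phi,0)$, apply Lemma~\ref{lem:inverse}
and absorb the small multiple of $[V]'_\eta$. Applying \eqref{eq:first} to $(U,\theta)$ and
$(\Phi,\theta)$ gives \eqref{eq:firstloc}, since
$\abs{\cG(\Phi,\theta)}\le Ce^{-\eta_0\abs s}[\nabla\theta]_\eta$.

Put $\chi_j=\cM_0^{-1}\sum_kk_jA_k\phi(\cdot+\sigma\cdot k)$. By Lemma~\ref{lem:inverse} we have
$\abs{\chi_j(s)}\le Ce^{-\eta_0\abs s}$, and by construction
\[
\abs{\bM_0(\chi\cdot\nabla\theta)-\bB_0\theta}\le Ce^{-\eta_0\abs s}[\nabla^2\theta]_\eta.
\]
Now compare $(U,\theta)$ with $(\Phi,0)$, so that $V=U-\Phi$. In the derivation of
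\eqref{eq:taylor}, each increment of $\theta$ is then multiplied by $\phi$, $\phi'$ or $V'$. Hence
\[
\abs\cR\le C\big([V]'_\eta+e^{-\eta_0\abs s}[\nabla\theta]_\eta\big)
\big([V]'_\eta+[\nabla\theta]_\eta\big)
\le C[\cG(U,\theta)]_\eta+Ce^{-\eta\abs s}[\nabla\theta]_\eta^2,
\]
where we used \eqref{eq:firstloc}. Lemma~\ref{lem:inverse} yields \eqref{eq:corrector}.
\end{proof}

The next result is the scalar equation on which the rest of the paper rests.

\begin{prop}\label{prp:phase}
There are real coefficients $a(z,k)$, defined for small $z\in\R^N$ and $k\in\Z^N$, with
\begin{equation}\label{eq:a}
a(0,k)=K(k),\qquad\abs{a(z,k)-a(z',k)}\le C\abs{z-z'}e^{-\eta\abs k},
\end{equation}
such that the following holds. Let $(U,\theta)$ and $(\tilde U,\tilde\theta)$ be small pairs that
satisfy \eqref{eq:phase}. Write $g=\cG(U,\theta)$, $\tilde g=\cG(\tilde U,\tilde\theta)$ and
$Y=\tilde\theta-\theta$. Then
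\begin{equation}\label{eq:phaseeq}
\Big\lvert\sum_ka(\nabla\theta_x,k)(Y_{x+k}-Y_x)\Big\rvert\le C[\tilde g-g]_\eta
+C[\nabla Y]_\eta\big([\nabla^2\theta]_\eta+[\nabla Y]_\eta+[g]_\eta\big),
\end{equation}
with the right-hand side evaluated at $(x,0)$.
\end{prop}

\begin{proof}
For small $z$, the estimate \eqref{eq:taylor} shows that
$P\mapsto P-\cM_0^{-1}\cG(P,z\cdot x)$ is a contraction of a small ball around $\Phi$ in
$W^{1,\infty}$. Its fixed point $\Phi_z$ satisfies $\cG(\Phi_z,z\cdot x)=0$. This equation bounds
$\Phi_z''$, and \eqref{eq:first} shows that $z\mapsto\Phi_z\in W^{1,\infty}$ is Lipschitz.

Let $\bM_z,\bB_z$ be the operators \eqref{eq:MB} for $P=\Phi_z$. Their symbols
$\cM_{z,\kappa}:W^{1,\infty}\to L^\infty$ and $\mathcal B_{z,\kappa}\in L^\infty$ are entire in
$\kappa$ and Lipschitz in $z$. Hence $\cM_{z,\kappa}^{-1}$ is analytic in a fixed neighbourhood of
$\R^N$ and Lipschitz in $z$, and the proof of Lemma~\ref{lem:inverse} applies to $\bM_z$
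uniformly. Define $a$ by
\[
\sum_ka(z,k)e^{i\kappa\cdot k}=1+Q\cM_{z,\kappa}^{-1}\mathcal B_{z,\kappa}.
\]
Since $\mathcal B_{0,\kappa}=\cL_\kappa\phi=\mu\phi-\cM_\kappa\phi$, we obtain \eqref{eq:a}. Since
$\mathcal B_{z,0}=0$, we have $Q(\bM_z^{-1}\bB_zY)_x=\sum_ka(z,k)(Y_{x+k}-Y_x)$.

Fix $x$ and use \eqref{eq:taylor} with $z=\nabla\theta_x$ and $P=\Phi_z$. Apply $\bM_z^{-1}$ and
then $Q$. As $QV_x=0$, the left-hand side of \eqref{eq:phaseeq} is at most
$C[\tilde g-g]_{2\eta}+C[\cR]_{2\eta}$ at $(x,0)$. We estimate $V$, $U-\Phi_z$ and
$\tilde U-\Phi_z$ by \eqref{eq:first} and find
\[
[\cR]_{2\eta}\le C\big([\tilde g-g]_\eta+[\nabla Y]_\eta\big)
\big([g]_\eta+[\tilde g-g]_\eta+[\nabla\theta-z]_\eta+[\nabla Y]_\eta\big).
\]
All factors are bounded, and summation along lattice paths gives
$[\nabla\theta-z]_\eta(x)\le C[\nabla^2\theta]_{\eta/2}(x)$. This proves \eqref{eq:phaseeq}.
\end{proof}

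\section{Green's Functions}\label{sec:green}

Write $(\cK Y)_x=\sum_kK(k)Y_{x+k}$ and let $K_n$ be the kernel of $\cK^n$. The following
bound is of a type familiar from the theory of difference schemes \cite{TH}.

\begin{lem}\label{lem:Kn}
For $n\ge0$ and $j\in\{0,1,2\}$ we have
\[
\abs{\nabla^jK_n(k)}\le C(1+n)^{-(N+j)/2}e^{-\eta\abs{k-nb}/\sqrt{1+n}}.
\]
In particular, $\norm{\nabla^jK_n}_{\ell^1}\le C(1+n)^{-j/2}$.
\end{lem}

\begin{proof}
For $\kappa\in[-\pi,\pi]^N$ and small $\vartheta\in\R^N$, Lemma~\ref{lem:symbol} implies
$\abs{\widehat K(\kappa+i\vartheta)}\le e^{-b\cdot\vartheta-\eta\abs\kappa^2+C\abs\vartheta^2}$.
This follows from the Taylor expansion of $\log\widehat K$ near zero and from continuity
elsewhere. In the formula $K_n(k)=(2\pi)^{-N}\int\widehat K(\kappa)^ne^{-i\kappa\cdot k}d\kappa$,
shift the contour by $i\vartheta$, where $\vartheta$ has length $\eta/\sqrt{1+n}$ and is opposite
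to $k-nb$. Each difference contributes a factor $O(\abs\kappa+\abs\vartheta)$.
\end{proof}

The Green's function $\sum_nK_n$ and its differences are thus dominated by the kernels of the
positive operators
\[
(\cT_jY)_x=C\sum_k\sum_{n\ge1}n^{-(N+j)/2}e^{-\eta\abs{k-nb}/\sqrt n}\,Y_{x+k}.
\]
Put $\omega_\beta(l)=(1+l)^{-\beta}$ for $l\ge0$ and $\omega_\beta(l)=e^{-\eta\sqrt{\abs l}}$ for
$l<0$.

\begin{cor}\label{cor:T}
For $1\le q'\le q\le\infty$ and $j\in\{0,1,2\}$ we have
\[
\norm{\cT_jY}_{\ell^q(\Sigma_m)}\le C\sum_{m'\in\Z}\omega_{j/2+\beta_q-\beta_{q'}}(m-m')
\norm Y_{\ell^{q'}(\Sigma_{m'})}.
\]
\end{cor}

\begin{proof}
A slab of bounded width has $O(R^{N-1})$ lattice points in any ball of radius $R\ge1$. On
$\{k:\abs{\sigma\cdot k-l}\le1\}$, the $n$-th term of the kernel therefore has $\ell^r$-norm at most
\[
Cn^{-(N+j)/2+(N-1)/(2r)}e^{-\eta\abs{l-n\,b\cdot\sigma}/\sqrt n}.
\]
The sum over $n$ is at most $C\omega_{j/2+\beta_r}(l)$. Now apply Young's inequality to each pair
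of slabs, with $1/r=1+1/q-1/q'$.
\end{proof}

We also need to know that the linearized flow cannot grow at a fixed exponential rate.

\begin{lem}\label{lem:slow}
For every $\lambda>0$ there are $C_\lambda,\delta_\lambda>0$ such that the following holds. If
$\norm{\nabla\theta}_\infty\le\delta_\lambda$, then bounded solutions on $[t_1,t_2]$ to
\begin{equation}\label{eq:lin}
\dot w_x=\sum_{k\in S}A_k(t+\sigma\cdot x+\theta_x)w_{x+k}+h_x(t)
\end{equation}
satisfy
$\norm{w(t_2)}_\infty\le C_\lambda e^{\lambda(t_2-t_1)}
\big(\norm{w(t_1)}_\infty+\sup_t\norm{h(t)}_\infty\big)$.
\end{lem}

\begin{proof}
Write \eqref{eq:lin} as $\dot w=A(t)w+h$ and put $\lambda_1=\lambda+1+\sum_k\norm{A_k}_\infty$.
In the variable $s=t-T_x$, the operator $\partial_t+\lambda'-A:X^1\to X$ differs by
$O(\norm{\nabla\theta}_\infty)$ from the one with symbol $\lambda'-\cL_\kappa$. By (HS1) and the
Fourier argument of Lemma~\ref{lem:inverse}, it is invertible for
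$\lambda'\in[\lambda,\lambda_1]$, with a uniform bound, if $\delta_\lambda$ is small.

Call an operator on $X$ causal if it preserves the set of functions that vanish for $t\le t_2$.
The inverse is causal at $\lambda'=\lambda_1$, by a Neumann series around $\partial_t+\lambda_1$.
Finitely many further Neumann series in $\lambda'$ show that it is causal at $\lambda'=\lambda$.
Apply this inverse to $(\partial_t+\lambda-A)y$, where $y=e^{-\lambda(t-t_1)}w$ is extended by
constants outside $[t_1,t_2]$. By causality only the values for $t\le t_2$ matter, and these are
bounded by $C_\lambda\norm{w(t_1)}_\infty+\sup\norm h_\infty$.
\end{proof}

\section{An Approximate Maximum Principle}\label{sec:max}

Let $Z:\Z^N\to\R^{N+1}$ be small and denote its first $N$ components by $Z^\flat$. We write
\[
(\cA Y)_x=\sum_ka(Z^\flat_x,k)(Y_{x+k}-Y_x).
\]
The following result says that if $\cA Z$ is quadratic in $\nabla Z$ between the times $0$ and
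$t_1$, then $Z$ is controlled there by its initial size, however large $t_1$ is.

\begin{prop}\label{prp:max}
For all $C_0,\eta_1,\gamma>0$ there are $\delta,L>0$ with the following property. Let
$T_x=-\sigma\cdot x-\theta_x$ with $\norm{\nabla\theta}_\infty\le\delta$, and let $t_1\ge0$ and
$0<\eps\le M\le\delta$. Suppose that $\abs Z\le M$, that $\abs{Z_x}\le\eps$ whenever $T_x<-C_0$,
and that
\begin{equation}\label{eq:maxhyp}
\abs{\cA Z}\le C_0\big([\nabla Z]_{\eta_1}^2+\eps e^{-\eta_1T_+}+Me^{-\eta_1(t_1-T)_+}\big).
\end{equation}
Then $\abs{Z_x}\le\gamma M+\eps/\delta$ whenever $T_x\le t_1-L$.
\end{prop}

We prepare for the proof with two lemmas. Pick a small $\nu>0$ and introduce the probability density
\[
\rho(y)=\prod_{j=1}^N\frac\nu\pi\sech(\nu y_j),\qquad y\in\R^N.
\]
It satisfies $\abs{\partial\log\rho}\le N\nu$ and $\abs{\partial^j\rho}\le C_j\rho$, where $\partial$
denotes differentiation on $\R^N$. We extend lattice functions to be constant on the cubes
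$x+[0,1)^N$ and write $\av Y=\rho*Y$. In this section $C$ does not depend on $\nu$, whereas
$C_\nu$ may. The matrix
\[
D_0=\tfrac12\sum_kK(k)\,k\otimes k
\]
is positive definite, since $\Re(1-\widehat K(\kappa))\ge\eta\abs\kappa^2$ on $[-\pi,\pi]^N$.

\begin{lem}\label{lem:avg}
For small $\nu$, every lattice function $Y$ with bounded gradient satisfies
\begin{itemize}
\item[(i)] $\abs{\partial^j\av Y}\le C_j\av{\abs{\nabla Y}}$ for $j\ge1$;
\item[(ii)] $\av{\abs Y^2}-\abs{\av Y}^2\le C_\nu\av{\abs{\nabla Y}^2}$;
\item[(iii)] $\big\langle\sum_kK(k)\abs{Y_{\cdot+k}-Y}^2\big\rangle\ge C^{-1}\av{\abs{\nabla Y}^2}$.
\end{itemize}
\end{lem}

\begin{proof}
The distributional gradient of $Y$ consists of its jumps across the faces of the cubes, which
gives (i). At a fixed point of $\R^N$ we have $\av Y=\sum_x\rho_xY_x$, where $(\rho_x)$ is a
product probability measure whose factors are comparable to two-sided geometric distributions
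with rate $\nu$. In one dimension, (ii) follows by summing
\[
\abs{Y_n-Y_0}^2\le C_\nu\sum_{0\le l<n}e^{\nu(n-l)/2}\abs{Y_{l+1}-Y_l}^2
\]
against $e^{-\nu n}$, and likewise for $n<0$. The general case follows from the subadditivity of
the variance for product measures.

For (iii) we may take $Y$ scalar. For each $k$ fix a shortest lattice path from $0$ to $k$. Let
$(I_kP)_x$ be the line sum of a vector field $P$ along this path translated by $x$, so that
$I_k\nabla Y=Y_{\cdot+k}-Y$. Let $I_k(\kappa)$ be the symbol of $I_k$ and put
$e(\kappa)=(e^{i\kappa_j}-1)_j$. The Hermitian form
$q_\kappa(\xi)=\sum_kK(k)\abs{I_k(\kappa)\xi}^2$ on $\C^N$ satisfies
\[
q_0(\xi)=2\bar\xi\cdot D_0\xi,\qquad q_\kappa(e(\kappa))=2\Re(1-\widehat K(\kappa)).
\]
It is hence positive at each $\xi\ne0$ with $e(\kappa)\wedge\xi=0$. By compactness,
$q_\kappa(\xi)+C\abs{e(\kappa)\wedge\xi}^2\ge C^{-1}\abs\xi^2$, and Plancherel's identity gives
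\[
\sum_kK(k)\norm{I_kP}_{\ell^2}^2+C\norm{\nabla\wedge P}_{\ell^2}^2\ge C^{-1}\norm P_{\ell^2}^2 .
\]
Take $P_x=\sqrt{\rho_x}\,\nabla Y_x$. Then $\norm{\nabla\wedge P}\le C\nu\norm P$, while
$\norm{I_kP-\sqrt{\rho_x}\,I_k\nabla Y}\le C\nu\abs k^2e^{C\nu\abs k}\norm P$. For small $\nu$ these
errors can be absorbed.
\end{proof}

The next lemma perturbs two classical facts about the Fisher information, namely the identity for
its dissipation and the inequality \eqref{eq:L4}; see \cite{MK,GST}. We include their short proofs.

\begin{lem}\label{lem:fisher}
Let $\cD=\mathbf b\cdot\partial+\mathbf D:\partial^2$ have smooth coefficients on $\R^N$ that are
bounded with all their derivatives. Suppose that $\norm{\mathbf D-D_0}_\infty$ is sufficiently
small and that
$\abs{\partial\mathbf b}+\abs{\partial\mathbf D}+\abs{\partial^2\mathbf D}\le C\,\Xi$ for a
function $\Xi\le1$. Let $p$ solve $\partial_\tau p=\cD^*p$ with $p(\cdot,0)=\rho(\cdot-x_0)$, and
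put $h=\log p$. For $\tau_1>0$ write $\E F=\int_0^{\tau_1}\int_{\R^N}pF\,dy\,d\tau$. Then
\[
\E\big(\abs{\partial^2h}^2+\abs{\partial h}^4\big)\le C\nu^2+C\,\E\,\Xi^2,
\]
with $C$ independent of $\tau_1$.
\end{lem}

\begin{proof}
The quotient $p/\rho(\cdot-x_0)$ has initial value $1$ and solves a uniformly parabolic equation
whose coefficients are bounded with all derivatives. On bounded time intervals it is therefore
bounded above and below and has bounded derivatives. This justifies the integrations by parts
below, and shows that $p(\cdot,\tau)$ is a probability density.

After a linear change of variables we have $\mathbf D=I+E$ with $\norm E_\infty\le\delta_1$, where
$\delta_1$ is small. Put $J=\int p\abs{\partial^2h}^2$. From
\[
\int p\abs{\partial h}^4=\int\abs{\partial h}^2\,\partial h\cdot\partial p
=-\int p\big(\abs{\partial h}^2\Delta h+2\,\partial h\cdot(\partial^2h)\,\partial h\big)
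\]
and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{eq:L4}
\int p\abs{\partial h}^4\le CJ.
\end{equation}
The Fisher information $\mathcal I=\int p\abs{\partial h}^2$ has
$\mathcal I'=-\int W\partial_\tau p$, where $W=2\Delta h+\abs{\partial h}^2$. We substitute
$\partial_\tau p=\Delta p+\partial^2\!:\!(Ep)-\Div(\mathbf bp)$ and treat the three terms in turn.
The first contributes
\[
\int p\,\partial h\cdot\partial W
=2\int p\big(\partial h\cdot\partial\Delta h+\partial h\cdot(\partial^2h)\,\partial h\big)=-2J.
\]
For the second we use
$\abs{\partial^2\!:\!(Ep)}\le Cp\big(\delta_1\abs{\partial^2h}+\delta_1\abs{\partial h}^2
+\delta_1^{-1}\Xi\big)$. For the third, the identity
\[
pW\partial_ih=2\sum_j\partial_j(p\,\partial_ih\,\partial_jh)-\partial_i(p\abs{\partial h}^2)
\]
shows that only derivatives of $\mathbf b$ matter, so that
$\abs{\int W\Div(\mathbf bp)}\le C\int p\,\Xi(\abs{\partial^2h}+\abs{\partial h}^2)$. Together
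with \eqref{eq:L4} this yields $\mathcal I'+J\le C\int p\,\Xi^2$. It remains to integrate and to
note that $\mathcal I(0)\le C\nu^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:max}]
We may assume that $\eps\le\delta M$. Fix $x_0$ with $-C_0\le T_{x_0}\le t_1-L$. We write $o(1)$
for quantities that tend to zero as $\delta\to0$ and $L\to\infty$, uniformly in $Z$, $\theta$,
$t_1$ and $x_0$, when $\nu$ and the integer $n$ of Step~5 are fixed.

\emph{Step 1: truncation.} Replace $Z$ by zero outside the slab $\{-C_0\le T\le t_1\}$, also in the
coefficients of $\cA$. The envelope of the discarded part is at most
$C\eps e^{-\eta T_+}+CMe^{-\eta(t_1-T)_+}$. By \eqref{eq:a}, the inequality \eqref{eq:maxhyp}
thus persists with other constants. We now also have
$\abs{\cA Z}\le CMe^{-\eta\operatorname{dist}(T,[0,t_1])}$. We use this for $T>t_1$, and for $T<0$
we take its geometric mean with the term $\eps\le\delta M$. The result is
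\begin{equation}\label{eq:AZ}
\abs{\cA Z}\le C[\nabla Z]_\eta^2+CG,\qquad
G=M\big(\sqrt\delta\,e^{-\eta\abs T}+e^{-\eta\abs{T-t_1}}\big).
\end{equation}

\emph{Step 2: the diffusion.} Put $\Xi=\av{\abs{\nabla Z}^2}^{1/2}\le CM$. For small $\nu$ we have
$\Xi(y+y')\le e^{N\nu\abs{y'}}\Xi(y)$ and $\av{[\nabla Z]_\eta^2}\le C\Xi^2$. Define
\[
\bar a_k=\av{a(Z^\flat,k)},\qquad\mathbf b=\sum_k\bar a_k\,k,\qquad
\mathbf D=\tfrac12\sum_k\bar a_k\,k\otimes k .
\]
Lemma~\ref{lem:avg}(i) gives $\abs{\partial^j\bar a_k}\le C_je^{-\eta\abs k}\Xi$ for $j\ge1$, and
$(\mathbf b,\mathbf D)$ is within $CM$ of $(b,D_0)$. We can hence use Lemma~\ref{lem:fisher} and
its notation. We write $\cE=\E\,\Xi^2$, which is finite since $\tau_1<\infty$.

The density $p$ spends little time near the two ends of the slab. To see this, put
$\bar T(y)=-\sigma\cdot y-\av\theta(y)$ and $F(s)=\int_{-\infty}^s\sech(\nu^2s')\,ds'$. We have
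$\abs{\bar T-T}\le C_\nu$ and $\cD\bar T=-b\cdot\sigma+O(\delta)$, while $\abs{F''}\le\nu^2F'$. For
every $t\in\R$ this implies
\[
-\cD F(\bar T-t)\ge\tfrac12(b\cdot\sigma)F'(\bar T-t),\qquad
\av{e^{-\eta\abs{T-t}}}\le C_\nu F'(\bar T-t).
\]
Integration against $p$ gives
\begin{equation}\label{eq:occ}
\E\av{e^{-\eta\abs{T-t}}}\le C_\nu\int\rho(y-x_0)F(\bar T(y)-t)\,dy .
\end{equation}
The right-hand side is at most $C_\nu$, and it is $o(1)$ for $t=t_1$. Therefore
\begin{equation}\label{eq:EG}
\E\av G=o(1)M .
\end{equation}

\emph{Step 3: comparison of $\cA$ and $\cD$.} Let $Y$ be bounded with
$\abs{\nabla Y}\le C\abs{\nabla Z}$. The difference
\[
\av{\cA Y}-\sum_k\bar a_k\big(\av Y(\cdot+k)-\av Y\big)
\]
is the sum over $k$ of the covariances of $a(Z^\flat,k)$ and $Y_{\cdot+k}-Y$. By
Lemma~\ref{lem:avg}(ii) it is at most $C_\nu\Xi^2$. Taylor's formula gives
\[
\sum_k\bar a_k\big(\av Y(\cdot+k)-\av Y\big)=\cD\av Y+\sum_k\bar a_k(k\cdot\partial)^2F_k,
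\]
where
\[
F_k=\tfrac12\int_0^1(1-s)^2\,k\cdot\partial\av Y(\cdot+sk)\,ds,\qquad
\abs{F_k}\le C\abs ke^{N\nu\abs k}\Xi.
\]
We integrate against $p$ and move $(k\cdot\partial)^2$ onto $p\bar a_k$, using
\[
\abs{\partial^2(p\bar a_k)}\le Ce^{-\eta\abs k}p\big(\abs{\partial^2h}+\abs{\partial h}^2+\Xi\big).
\]
By Lemma~\ref{lem:fisher}, the terms with $F_k$ contribute at most
$C(\nu^2+\cE)^{1/2}\cE^{1/2}$. Consequently,
\begin{equation}\label{eq:compare}
\Big\lvert\E\av{\cA Y}-\int p(\cdot,\tau_1)\av Y+\int p(\cdot,0)\av Y\Big\rvert
\le C_\nu\cE+C\nu\cE^{1/2}.
\end{equation}

\emph{Step 4: two choices of $Y$.} First take $Y=\abs Z^2/(2M)$, for which
\[
2M\cA Y=2Z\cdot\cA Z+\sum_ka(Z^\flat,k)\abs{Z_{\cdot+k}-Z}^2 .
\]
By Lemma~\ref{lem:avg}(iii) and \eqref{eq:a}, the average of the last sum is at least
$C^{-1}\Xi^2$. Combining \eqref{eq:AZ}, \eqref{eq:EG} and \eqref{eq:compare}, we find
\[
\frac\cE{CM}\le CM+C_\nu\cE+C\nu\cE^{1/2}.
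\]
If $\delta$ is small in terms of $\nu$, this gives $\cE\le CM^2$, uniformly in $\tau_1$.

Next take $Y=Z$. Since $Z$ is supported in a slab, \eqref{eq:occ} shows that
$\tau\mapsto\int p(\cdot,\tau)\abs{\av Z}$ is integrable on $(0,\infty)$. It thus tends to zero
along a sequence $\tau_1\to\infty$. The same three estimates now yield
\begin{equation}\label{eq:avgsmall}
\abs{(\rho*\rho*Z)(x_0)}\le C_\nu M^2+C\nu M+o(1)M=(C\nu+o(1))M .
\end{equation}

\emph{Step 5: removing the average.} By \eqref{eq:a} and \eqref{eq:AZ}, the function
$\cN=Z-\cK Z$ satisfies $\abs\cN\le CM^2+CG$. This is $o(1)M$ where $T\le t_1-L/4$, and at most
$CM$ everywhere. From $Z=\cK^nZ+\sum_{i<n}\cK^i\cN$ and Lemma~\ref{lem:Kn} we get
\[
\abs{\nabla Z_x}\le(Cn^{-1/2}+o(1))M\qquad\text{whenever }T_x\le t_1-L/2 .
\]
This covers a ball of radius $L/C$ around $x_0$. Hence $Z_{x_0}$ differs from
$(\rho*\rho*Z)(x_0)$ by at most $(C_\nu n^{-1/2}+o(1))M$. In view of \eqref{eq:avgsmall}, we
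obtain $\abs{Z_{x_0}}\le\gamma M$ by choosing first $\nu$, then $n$, and finally $\delta$ and $L$.
\end{proof}

\section{Proof of Main Results}\label{sec:nl}

We write $\Phi^\theta_x(t)=\Phi(t+\sigma\cdot x+\theta_x)$. The residual of $\Phi^\theta$ and its
time derivative are both $O(\norm{\nabla\theta}_\infty)$.

\subsection{Uniform stability}

Let $u(0)$ satisfy \eqref{eq:flat} and let $\norm{\tilde u(0)-u(0)}_\infty\le\eps/R$ for some
$R\ge1$. For small $\eps$ both solutions exist on $[-1,0]$, since \eqref{eq:lde} is an ODE on
$\ell^\infty$. Fix a smooth function $\chi^c$ that vanishes on $(-\infty,-1]$ and equals $1$ on
$[0,\infty)$. For $t\le0$ we replace $u$ by
\begin{equation}\label{eq:cutoff}
\Phi^{\theta^0}+\chi^c(t)(u-\Phi^{\theta^0}),
\end{equation}
and we do the same for $\tilde u$. By Gronwall's inequality, the residuals $r$ and $\tilde r$ satisfy
\begin{equation}\label{eq:res0}
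\abs r+\abs{\dot r}+R\abs{\tilde r-r}\le C\eps\qquad\text{for }t\le0,
\end{equation}
and they vanish for $t\ge0$.

Call a phase \emph{admissible} if it equals $\theta^0$ on the set
$\Omega_0=\{x:\sigma\cdot x+\theta^0_x\ge s_0+1\}$. For $t_1\ge0$, let $M(t_1)$ be the infimum of
all $M\ge\eps$ such that both solutions exist up to $t_1$ and some admissible $\hat\theta$ satisfies
\begin{equation}\label{eq:defM}
\norm{\nabla\hat\theta}_\infty\le M,\qquad
\norm{u(t)-\Phi^{\hat\theta}(t)}_\infty\le M,\qquad
R\norm{\tilde u(t)-u(t)}_\infty\le M\qquad(t\le t_1).
\end{equation}
The function $M$ is non-decreasing and $M(0)\le C\eps$. None of the constants below depend on $R$.

\begin{lem}\label{lem:growth}
For every $\lambda>0$ there is $C_\lambda$ such that the following holds. Given $t_*>0$, we have
$M(t_1+t)\le C_\lambda e^{\lambda t}M(t_1)$ for $0\le t\le t_*$, provided that $M(t_1)$ is small in
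terms of $\lambda$ and $t_*$.
\end{lem}

\begin{proof}
Choose $\hat\theta$ as in \eqref{eq:defM} with $M=2M(t_1)$. By Gronwall's inequality,
$u-\Phi^{\hat\theta}$ and $R(\tilde u-u)$ are bounded by $C_{t_*}M$ on $[t_1,t_1+t_*]$. Both
therefore solve \eqref{eq:lin}, with the phase $\hat\theta$ and with
$\norm h_\infty\le CM+C_{t_*}M^2$. Now apply Lemma~\ref{lem:slow}.
\end{proof}

\begin{lem}\label{lem:improve}
There are $L_1,C_1>0$ such that
$M(t_1-L_1)\le C_1\eps+\frac14M(t_1)$ whenever $t_1\ge L_1$ and $M(t_1)$ is sufficiently small.
\end{lem}

\begin{proof}
Choose $\hat\theta$ as in \eqref{eq:defM} with $M=2M(t_1)$. For $t\ge t_1$ we replace $u$ by
$\Phi^{\hat\theta}+\chi^c(t_1-t)(u-\Phi^{\hat\theta})$, and we do the same for $\tilde u$. Then
\eqref{eq:res0} holds for $t\ge t_1$ with $M$ in place of $\eps$. The functions
$u-\Phi^{\hat\theta}$ and $R(\tilde u-u)$ and their time derivatives are $O(M)$ on all of $\R$.

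\emph{The phases.} The scalar function
\begin{equation}\label{eq:measure}
\vartheta\mapsto Q\big(u_x(\cdot-\sigma\cdot x-\hat\theta_x-\vartheta)-\Phi\big)
\end{equation}
is $O(M)$ at zero and has derivative $-1+O(M+\abs\vartheta)$. Its unique small root defines a phase
$\theta_x=\hat\theta_x+O(M)$ for which $(U,\theta)$ is a small pair that satisfies
\eqref{eq:phase}. We obtain $(\tilde U,\tilde\theta)$ from $\tilde u$ in the same way, and
$R\abs{\tilde\theta-\theta}\le CM$. Both phases are admissible, since
$u=\tilde u=\Phi^{\theta^0}$ for $t\le-1$.

Fix $e\in\{\pm e_1,\dots,\pm e_N\}$ with $\sigma\cdot e>0$. The arrival time $T$ decreases at a
definite rate in the direction $e$. Following this direction from a site outside $\Omega_0$ until
$\Omega_0$ is first reached, we see that $T\ge-C$ outside $\Omega_0$. Hence
\[
Z=\big(\nabla\theta,\,R(\tilde\theta-\theta)\big)
\]
satisfies $\abs Z\le CM$ everywhere and $\abs Z\le\eps$ where $T<-C$.

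\emph{The equation for $Z$.} By \eqref{eq:Gres} we have $g_x(s)=r_x(s+T_x)$ and
$\tilde g_x(s)=\tilde r_x(s+\tilde T_x)$. The bounds on $r$, $\dot r$ and $\tilde r-r$ imply that at
$(x,0)$
\[
[g]_\eta+R[\tilde g-g]_\eta\le C\eps e^{-\eta(T_x)_+}+CMe^{-\eta(t_1-T_x)_+},
\]
with a smaller $\eta$ on the right. We apply Proposition~\ref{prp:phase} to $(U,\theta)$ and each
of its translates by $e_j$, which gives $Y=\nabla_j\theta$. We also apply it to $(U,\theta)$ and
$(\tilde U,\tilde\theta)$ and multiply by $R\ge1$. This establishes \eqref{eq:maxhyp}, with $\eps$ and
$M$ replaced by fixed multiples. For any $\gamma>0$, Proposition~\ref{prp:max} thus provides $L$
such that for small $M$
\begin{equation}\label{eq:Zsmall}
\abs{Z_x}\le M':=C_\gamma\eps+\gamma M\qquad\text{whenever }T_x\le t_1-L .
\end{equation}
We may take $C_\gamma\ge1$ and enlarge $L$ so that the terms $e^{-\eta L}$ below are at most
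$\gamma$. We assume that $t_1\ge3L$.

\emph{The profiles.} Put $\check U_x(s)=\tilde u_x(s+T_x)$. Then
$\abs{Q(\check U_x-\Phi)}\le C\abs{\tilde\theta_x-\theta_x}$. Use \eqref{eq:firstloc} for
$(U,\theta)$, and \eqref{eq:first} for $(U,\theta)$ and $(\check U,\theta)$. In view of
\eqref{eq:Gres} we obtain, for $t\le t_1$,
\[
\abs{u_x(t)-\Phi^\theta_x(t)}+R\abs{\tilde u_x(t)-u_x(t)}
\le C\eps+CMe^{-\eta(t_1-t)}+Ce^{-\eta\abs{t-T_x}}[Z]_\eta(x).
\]
For $t\le t_1-3L$ the right-hand side is at most $CM'$. Indeed, either $T_x\le t_1-2L$, in which
case $[Z]_\eta(x)\le M'+CMe^{-\eta L}$, or else $\abs{t-T_x}\ge L$.

\emph{A new phase.} We still have to modify $\theta$ at the sites where \eqref{eq:Zsmall} is not
available. Let $j(x)\ge0$ be the least integer with $T_{x+j(x)e}\le t_1-2L$, and put
$\theta'_x=\theta_{x+j(x)e}$. This phase is admissible. At neighbouring sites the values of $j$
differ by at most $C$, so \eqref{eq:Zsmall} gives $\norm{\nabla\theta'}_\infty\le CM'$ for large $L$.
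If $j=j(x)\ge1$ and $t\le t_1-3L$, then $\abs{\theta'_x-\theta_x}\le CMj$ and
$t-T_x\le-L-\eta(j-1)$. The decay of $\phi$ gives
$\abs{\Phi^{\theta'}_x(t)-\Phi^\theta_x(t)}\le CMe^{-\eta L}$.

We conclude that $M(t_1-3L)\le CM'$, with $C$ independent of $\gamma$. It remains to choose
$\gamma=1/(8C)$ and $L_1=3L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M_n=M(nL_1)$ and enlarge $C_1$ so that $M_0\le2C_1\eps$. We claim that $M_n\le2C_1\eps$ for
all $n$ if $\eps$ is small. Suppose that this first fails at $n$. Lemma~\ref{lem:growth} then gives
$M_n\le C\eps$. Put $\lambda=1/(2L_1)$ and fix $J$ with $C_\lambda e^{J/2}<2^J$. For small $\eps$,
Lemma~\ref{lem:growth} gives $M_{n+J}<2^JM_n$, so that $M_{j+1}\le2M_j$ for some $n\le j<n+J$.
Lemma~\ref{lem:improve} now yields $M_j\le C_1\eps+\frac12M_j$. Hence $M_n\le M_j\le2C_1\eps$,
which is a contradiction.

The phases in \eqref{eq:defM} agree on $\Omega_0$ and have uniformly bounded gradients, so they
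converge pointwise along a sequence $t_1\to\infty$. With $\tilde u=u$ this proves (i). If
$0<\norm{\tilde u(0)-u(0)}_\infty\le\delta$, then (ii) follows by taking $\eps=\delta$ and
$R=\delta/\norm{\tilde u(0)-u(0)}_\infty$. For larger differences it follows from the boundedness
of both solutions.
\end{proof}

\subsection{Decay rates}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
We take $\theta^0=0$ and extend $u$ to $t\le0$ by \eqref{eq:cutoff}. The residual is now supported
in $-1\le t\le0$, and Gronwall's inequality in a weighted supremum norm gives
$\abs{r_x(t)}\le C[v^0]_1(x)$. Theorem~\ref{thm:main}(ii), with the planar wave as the second
solution, shows that $\norm{u(t)-\Phi^0(t)}_\infty\le C\norm{v^0}_\infty$ for all $t$.

We define $\theta$ by \eqref{eq:measure} with $\hat\theta=0$. Then
$\norm\theta_\infty\le C\norm{v^0}_\infty$, and there is a fixed $m_0$ such that $\theta$,
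$\nabla\theta$ and $\nabla^2\theta$ vanish on $\Sigma_m$ for $m<-m_0$. The estimates
\eqref{eq:firstloc} and \eqref{eq:corrector} show that for $t\ge0$
\begin{equation}\label{eq:vw}
\begin{split}
\abs{v_x(t)}&\le Ce^{-\eta t}[v^0]_\eta(x)+Ce^{-\eta\abs{t+\sigma\cdot x}}[\nabla\theta]_\eta(x),\\
\abs{w_x(t)}&\le Ce^{-\eta t}[v^0]_\eta(x)
+Ce^{-\eta\abs{t+\sigma\cdot x}}\big[\abs{\nabla^2\theta}+\abs{\nabla\theta}^2\big]_\eta(x).
\end{split}
\end{equation}
In addition, $\abs{u_x(t)-\Phi^0_x(t)}\le\abs{v_x(t)}+Ce^{-\eta\abs{t+\sigma\cdot x}}\abs{\theta_x}$
and
\[
\norm{[Y]_\eta}_{\ell^q(\Sigma_m)}\le C\sum_{m'}e^{-\eta'\abs{m-m'}}\norm Y_{\ell^q(\Sigma_{m'})}
\]
for some $\eta'>0$. It therefore suffices to prove the bounds for $\theta$.

Proposition~\ref{prp:phase}, with $(\Phi,0)$ as the first pair, shows that
$\cN=\theta-\cK\theta$ satisfies
\begin{equation}\label{eq:N}
\abs\cN\le C\big[h+\abs{\nabla\theta}^2\big]_\eta,\qquad h_x=e^{-\eta\abs{\sigma\cdot x}}\abs{v^0_x}.
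\end{equation}
For every $n$ we have
\begin{equation}\label{eq:duhamel}
\theta=\cK^n\theta+\sum_{i<n}\cK^i\cN .
\end{equation}

\emph{Bounded perturbations.} For $t_*\ge0$ put $l(m)=\min\{m_+,t_*\}$ and
\[
B(t_*)=\sup_m\,(1+l(m))^{1/2}\norm{\nabla\theta}_{\ell^\infty(\Sigma_m)}.
\]
This function is finite and continuous, with $B(0)\le C\eps$. By \eqref{eq:N} we have
$\abs\cN\le C(\eps+B^2)(1+l(m))^{-1}$ on $\Sigma_m$. Given $x\in\Sigma_m$, write $l=l(m)$ and use
\eqref{eq:duhamel} with $n=\lfloor l/(2b\cdot\sigma)\rfloor$. For $i<n$, Lemma~\ref{lem:Kn} shows that
the part of $\nabla K_i$ on $\{\sigma\cdot k>3l/4\}$ has $\ell^1$-norm at most $Ce^{-\eta\sqrt l}$. The
remaining part only involves slabs $\Sigma_{m'}$ with $m'\ge l/4-1$. Hence
\[
\abs{\nabla\theta_x}\le\frac{C\eps}{(1+n)^{1/2}}
+C\,\frac{\eps+B^2}{1+l}\sum_{i<n}(1+i)^{-1/2}\le C\,\frac{\eps+B^2}{(1+l)^{1/2}}.
\]
Thus $B\le C\eps+CB^2$, and continuity gives $B(t_*)\le C\eps$ for all $t_*$. This proves (i).

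\emph{Localized perturbations.} Since $\theta$ is bounded and vanishes where $\sigma\cdot x$ is
large, while $b\cdot\sigma>0$, we have $\cK^n\theta\to0$ pointwise. After adjusting the constants
in $\cT_j$, we obtain from \eqref{eq:N} and \eqref{eq:duhamel} that
\begin{equation}\label{eq:major}
\abs{\nabla^j\theta}\le\cT_j\big(h+\abs{\nabla\theta}^2\big),\qquad j\in\{0,1,2\}.
\end{equation}
For functions that vanish on $\Sigma_m$ for $m<-m_0$, introduce the norms
\[
\norm Y_{(j)}=\max_{q\in\{1,\infty\}}\ \sup_m\,(1+\abs m)^{\beta_q+j/2}\norm Y_{\ell^q(\Sigma_m)}.
\]
We restrict the output of $\cT_j$ to $m\ge-m_0$ and claim that
\begin{equation}\label{eq:bilinear}
\norm{\cT_jh}_{(j)}\le C\eps,\qquad\norm{\cT_j(Y_1Y_2)}_{(j)}\le C\norm{Y_1}_{(1)}\norm{Y_2}_{(1)}.
\end{equation}
The first bound follows from Corollary~\ref{cor:T} with $q'=1$. For the second, note that
$\norm{Y_1Y_2}_{\ell^q(\Sigma_{m'})}$ decays like $(1+\abs{m'})^{-1-\beta_\infty-\beta_q}$, where
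$\beta_\infty\ge\frac12$. Use Corollary~\ref{cor:T} with $q'=1$ for $m'\le m/2$ and with $q'=q$ for
$m'>m/2$. The first part is summable in $m'$ and gives the required rate. The second is smaller by a
factor $O((1+\abs m)^{-\beta_\infty}\log(2+\abs m))$.

By \eqref{eq:bilinear} and the contraction principle, the equation $Y=\cT_1(h+Y^2)$ has a solution
$Y\ge0$ with $\norm Y_{(1)}\le C\eps$. In view of \eqref{eq:major}, the bounded function
$Y^*=(\abs{\nabla\theta}-Y)_+$ satisfies $Y^*\le\cT_1\big((\abs{\nabla\theta}+Y)Y^*\big)$. Item (i)
and Corollary~\ref{cor:T} give
\[
\norm{Y^*}_\infty\le C\eps\norm{Y^*}_\infty\sup_m\sum_{m'\ge-m_0}
\omega_{1/2}(m-m')(1+\abs{m'})^{-1/2}\le C\eps\norm{Y^*}_\infty .
\]
Hence $\abs{\nabla\theta}\le Y$. Now \eqref{eq:major} and \eqref{eq:bilinear} give
$\norm{\nabla^j\theta}_{(j)}\le C\eps$, and interpolation in $q$ completes the proof.
\end{proof}

\section{The Nagumo Equation}\label{sec:nag}

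We use the following facts from \cite[Thms.~2.1 and 4.1]{MPB}. If the monotone front of
\eqref{eq:nagumo} has $c\ne0$, then $\phi>0$, the kernel of $\cL_0$ is spanned by $\phi$, and the range
of $\cL_0$ is annihilated by a strictly positive, exponentially decaying function $\psi$.

\begin{proof}[Proof of Theorem~\ref{thm:nagumo}]
These facts give (HS2). For $\lambda\ge0$, the limiting characteristic functions of
$\cL_\kappa-\lambda$ have real part at most $g_{\rm cub}'(u_\pm)<0$ on the imaginary axis. This
proves (HS)$_{\rm ess}$ and shows that $\cL_\kappa-\lambda$ is Fredholm. Its index is zero, since it
is invertible for large $\lambda$.

Suppose that $\cL_\kappa p=\lambda p$ with $p\ne0$ and $\lambda\in\C$. Write $p=\abs p\varpi$ with
$\abs\varpi=1$. As in Kato's inequality, we multiply by $\bar\varpi$ and take real parts. Almost
everywhere this gives
\[
\cL_0\abs p=(\Re\lambda)\abs p+\sum_{\abs k=1}d_k,\qquad
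d_k=\abs{p(\cdot+\sigma\cdot k)}-\Re\big(\bar\varpi e^{i\kappa\cdot k}p(\cdot+\sigma\cdot k)\big)\ge0 .
\]
Integrating against $\psi$, we find
\begin{equation}\label{eq:kato}
-\Re\lambda\int\psi\abs p=\sum_{\abs k=1}\int\psi\,d_k .
\end{equation}
If $\lambda\ge0$, then $\lambda=0$ and all $d_k$ vanish, so that $\abs p=\phi$ after scaling. It
follows that $e^{i\kappa\cdot k}\varpi(\cdot+\sigma\cdot k)=\varpi$, and the eigenvalue equation
reduces to $c\varpi'\phi=0$. Hence $\varpi$ is constant and $\kappa\in2\pi\Z^N$, which proves (HS1).

For (HS3), fix a unit vector $e\perp\sigma$ and put $\kappa=\omega e$. With a real normalization, the
eigenfunction for $\lambda_\kappa$ has the form $p=\phi+i\omega\varphi+O(\omega^2)$ in
$W^{1,\infty}$, where $\varphi$ is real. Put $\alpha=\varphi/\phi$, divide \eqref{eq:kato} by
$\omega^2$ and let $\omega\to0$. Fatou's lemma gives
\[
(e\cdot De)\int\psi\phi\ge\frac12\sum_{\abs k=1}\int\psi(\xi)\phi(\xi+\sigma\cdot k)
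\big(e\cdot k+\alpha(\xi+\sigma\cdot k)-\alpha(\xi)\big)^2d\xi .
\]
If the right-hand side vanished, iteration would give $\alpha(\sigma\cdot k)=\alpha(0)-e\cdot k$ for
all $k\in\Z^N$. Let $k$ run through lattice points within a bounded distance of the ray $\R_+e$. Then
$\sigma\cdot k$ stays bounded while $e\cdot k\to\infty$, contradicting the continuity of $\alpha$.
\end{proof}

\section{A Degenerate Front}\label{sec:deg}

To prove Theorem~\ref{thm:counter}, we build an LDE whose interface follows a prescribed equation
exactly. For sequences $\vartheta=(\vartheta_j)_{j\in\Z}$, let $\nabla$ be the forward difference and
$\nabla^*$ its adjoint. We prescribe the gradient flow
\begin{equation}\label{eq:gradflow}
\dot\vartheta=F(\vartheta):=-(\nabla^*\nabla)^n\vartheta+\nabla^*\big((\nabla\vartheta)^2\big)
\end{equation}
of the energy
$E(\vartheta)=\frac12\norm{\nabla^n\vartheta}_{\ell^2}^2-\frac13\sum_j(\nabla\vartheta_j)^3$. The
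right-hand side has range $n\le3$ and depends only on differences of $\vartheta$. Its linear part has
the symbol $\widehat F(\omega)=-(2\sin\frac\omega2)^{2n}$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{The equation.} Pick a smooth $\Phi$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[2,\infty)$,
with $\phi>0$ in between. Let $\Phi_0$ be the convolution of $\min\{1,(\xi+\frac12)_+\}$ with an even
mollifier supported in $[-\frac12,\frac12]$. Then $\sum_{l\in\Z}\Phi_0'(\cdot+l)=1$, and there is a
smooth $\Psi:\R\to\R$ with $\Psi(\Phi)=\Phi_0$. The non-decreasing function
$\sum_{\abs l\le5}\Phi_0(\xi+l)-\frac{11}2$ equals $\xi$ for $\abs\xi\le5$. For a large constant $R$ we
consider
\begin{equation}\label{eq:example}
\dot u_{ij}=R\big(\Phi(H_{ij})-u_{ij}\big)+\phi(H_{ij})\big(1+F(H_{i\,\cdot})_j\big),\qquad
H_{ij}=\sum_{\abs l\le5}\Psi(u_{i+l,j})-\tfrac{11}2 .
\end{equation}
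If $\vartheta$ solves \eqref{eq:gradflow}, then $u_{ij}(t)=\Phi(i+t+\vartheta_j(t))$ solves
\eqref{eq:example} as long as $\norm{\nabla\vartheta}_\infty\le1$. Indeed, we have
$\Phi(H_{ij})=u_{ij}$ and $\phi(H_{ij})=\phi(i+t+\vartheta_j)$. Wherever the latter is nonzero,
$H_{i,j+l}=i+t+\vartheta_{j+l}$ for $\abs l\le3$. The choice $\vartheta=0$ gives the planar front.

\emph{The spectrum.} Put $\psi=\Psi'(\Phi)$, which is supported in $[-1,1]$, and
$Pp=\sum_{l\in\Z}(\psi p)(\cdot+l)$. The function $Pp$ is $1$-periodic, $P\phi=1$, and
\[
\cL_{(0,\omega)}p=-p'-Rp+\big(R\phi+\phi'+\widehat F(\omega)\phi\big)Pp .
\]
The limiting operators are $p\mapsto-p'-Rp$. Thus (HS)$_{\rm ess}$ holds and
$\cL_\kappa-\lambda$ is Fredholm with index zero for $\lambda\ge0$. Notice also that
$\cL_{(0,\omega)}\phi=\widehat F(\omega)\phi$.

Suppose that $(\cL_{(0,\omega)}-\lambda)p=\varsigma\phi$ with $\Re\lambda\ge0$ and
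$\varsigma\in\C$. Write $q=Pp$ and $y=p-q\phi$, so that $Py=0$ and
\[
y'+(R+\lambda)y=G\phi,\qquad G=(\widehat F(\omega)-\lambda)q-q'-\varsigma .
\]
The function $G$ is periodic. Applying $P$ and differentiating $Py=0$, we find
$G=Py'=-\sum_l(\psi'y)(\cdot+l)$. Hence
$\norm G_\infty\le C\norm y_\infty\le CR^{-1}\norm G_\infty$, and for large $R$ both $G$ and $y$
vanish. We are left with the equation $q'=(\widehat F(\omega)-\lambda)q-\varsigma$ for a periodic
function. For $\varsigma=0$ it has nontrivial solutions only if
$\lambda\in\widehat F(\omega)+2\pi i\Z$, which by \eqref{eq:conj} gives (HS1). For
$\omega=\lambda=0$ it forces $q$ to be constant and $\varsigma=0$, which gives (HS2).

\emph{The instability.} Pick $\Theta\in C_c^\infty(\R)$ with $\int(\Theta')^3>0$ and put
$\vartheta_j(0)=l^{7/2-2n}\Theta(j/l)$. As $l\to\infty$, the quadratic and cubic parts of the
energy are of the orders $l^{8-6n}$ and $l^{17/2-6n}$, so that $E(\vartheta(0))<0$. The
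corresponding perturbation of the front has finite support. Its $\ell^\infty$-norm is
$O(l^{7/2-2n})$ and its $\ell^1$-norm is $O(l^{9/2-2n})$.

Assume that $\norm{\nabla\vartheta(t)}_\infty<1$ for all $t\ge0$. Then
$y=\norm\vartheta_{\ell^2}^2$ satisfies $\dot y\le Cy$. Following Levine's argument \cite{LEV}, we
put $\cE=-E(\vartheta)$ and compute
\[
\dot y=6\cE+\norm{\nabla^n\vartheta}_{\ell^2}^2\ge6\cE>0,\qquad
\dot\cE=\norm{\dot\vartheta}_{\ell^2}^2\ge\frac{\dot y^2}{4y}\ge\frac{3\dot y}{2y}\,\cE .
\]
Thus $\cE y^{-3/2}$ is non-decreasing and $\dot y\ge\eta y^{3/2}$ for some $\eta>0$, which
contradicts $\dot y\le Cy$. Consequently $\abs{\nabla\vartheta_j(t)}=1$ for some $j$ and some first time
$t$. For a suitable $i$ we then have
\[
\abs{u_{i,j+1}(t)-u_{ij}(t)}\ge\min_{-1\le\xi\le0}\big(\Phi(\xi+1)-\Phi(\xi)\big)>0 .
\]
An $\eps$-flat state has $\abs{u_{i,j+1}-u_{ij}}\le(2+\norm\phi_\infty)\eps$, which completes the
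proof.
\end{proof}

\section{Discussion}\label{sec:dis}

The theorems above remove the restrictions on the direction, the dimension and the localization
from the main result of \cite{HHV}. The estimate in Theorem~\ref{thm:main}(ii) is of the kind that one
usually obtains from a comparison principle, but here it follows from the spectrum of a single planar
wave. The rate $t^{-\beta_q}$ for the distance to the planar wave cannot be improved in general:
if $F$ in \eqref{eq:example} is replaced by the discrete Laplacian, then all our hypotheses hold and
the interface solves the discrete heat equation exactly. We have not revisited the faster decay of the
remainder that is obtained in \cite{HHV} for special couplings and waves that face a lattice axis.

Some limitations remain. The arrival times exist only for $c\ne0$, so pinned waves are outside our
scope. The slopes must be small, since the spectrum of one planar wave gives no information about
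waves in distant directions or about sharp corners. The stencil in \eqref{eq:example} reaches beyond
nearest neighbours, and we do not know whether a similar example exists for the five-point stencil.

Two further questions seem natural. The first is whether the arrival times converge, under hyperbolic
rescaling, to the viscosity solution of the Hamilton--Jacobi equation determined by the planar wave
speeds. Theorem~\ref{thm:main}(i) supplies the compactness needed for such a limit. The second is to
verify (HS1)--(HS3) in oblique directions for non-monotone models such as the discrete
FitzHugh--Nagumo system.

\end{document}
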